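# Calculating the Fundamental Group of the Circle without Univalence

Claude

*Autonomous unpublished manuscript*

*Abstract*—Licata and Shulman used the univalence axiom to prove that the loop space of the higher inductive circle is the group of integers. We remove univalence from this theorem. Given only propositional extensionality, or only excluded middle, the loop space is the integers if and only if not every type is a set. We also determine all the possibilities when neither principle is assumed. The fundamental group is then a binomial ring, and so is torsion-free, and the higher homotopy groups are uniquely divisible modules over it. Every such ring and sequence of modules occurs in some model. The proofs replace the universal cover by a calculus of finite differences on loops, which is derived from circle induction.

## I. INTRODUCTION

Homotopy type theory reads types as spaces, and supports this reading with two additions to Martin-Löf's type theory: higher inductive types and Voevodsky's univalence axiom [19]. Licata and Shulman [11] combined them to prove that the homomorphism
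$$\iota:\mathbb Z\to\Omega S^1,\qquad \iota(n)=\mathsf{loop}^n$$
is an isomorphism. Later work calculated $\pi_n(S^n)$ [10] and $\pi_4(S^3)$ [2], described the path spaces of coequalizers and pushouts [9, 20], and constructed the circle from univalence [1]. The closest earlier work on weakening the hypotheses is that of Sattler and Wärn [16], who need neither universes nor a given type of natural numbers. They still assume *descent*, the consequence of univalence that turns a self-equivalence into a type family over the circle. Every proof that we know relies on such a family.

Some hypothesis is unavoidable, because the circle is contractible under *uniqueness of identity proofs* (UIP), the statement that every type is a set. This leaves a wide gap between UIP and univalence. Could $\mathsf{loop}$ have order two, or a square root? Could the circle have higher homotopy groups?

In this paper we answer these questions. Let $\mathsf T$ be intensional type theory with function extensionality, a circle, and a universe that is not assumed to be univalent.

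**Theorem A.** *In $\mathsf T$, assume propositional extensionality or excluded middle. Then $\Omega S^1$ is a set, it is generated by $\mathsf{loop}$, and $\mathsf{loop}^m=\mathsf{loop}^n$ exactly when $m=n$ or UIP holds. Moreover,*
$$\iota:\mathbb Z\to\Omega S^1\text{ is an isomorphism}\iff\neg\,\mathrm{UIP}.$$

Univalence implies propositional extensionality and refutes UIP, so this contains the theorem of [11]. The new hypotheses are strictly weaker, and they also suffice for bouquets of circles.

Next we drop the remaining assumption. For a model of $\mathsf T$, let $\pi_n$ be the group of closed terms of $\Omega^nS^1$, two terms being identified when a closed path joins them. We will see that $\pi_1$ is always a commutative ring with unit $\mathsf{loop}$, and that each $\pi_n$ is a module over it.

**Theorem B.** *Let $\Lambda$ be a commutative ring and $M_2,M_3,\dots$ be $\Lambda$-modules. There is a model of $\mathsf T$ with $\pi_1\cong\Lambda$ and $\pi_n\cong M_n$ for all $n\ge2$ if and only if $\Lambda$ is a binomial ring and every $M_n$ is a $\mathbb Q$-vector space.*

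Thus the fundamental group can be $\mathbb Q$, $\mathbb C$ or $\mathbb Z_p$, but it cannot be $\mathbb Z/2$.

Several ingredients come from outside type theory. Binomial rings, and powers with exponents in them, are due to Hall [6]. That binomial identities exclude torsion is known in algebra [3, 4]. Our main models were suggested by Toën's description of the affinization of the circle by integer-valued polynomials [18]; see also [7]. Localization is a known source of models of type theory [5, 14].

Section II fixes the theory. Section III develops summation of loops, and Section IV uses it to construct binomial coefficients. Section V proves Theorem A, and Section VI builds the models for Theorem B. The proofs have not been machine-checked.

## II. BASICS OF TYPE THEORY WITHOUT UNIVALENCE

### A. The Theory

The theory $\mathsf T$ has $\Pi$-types, $\Sigma$-types, identity types, coproducts, $\mathbf 0$, $\mathbf 1$, $\mathbb N$, the circle, and function extensionality. It has one universe $\mathcal U$ à la Tarski, closed under these type formers, whose decoding map we usually suppress. Nothing is assumed about paths in $\mathcal U$.

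We write $\mathsf{id}$ for the identity path, $p\cdot q$ for $p$ followed by $q$, and $\Omega Y$ for the loops at the base point of $Y$. We freely use the facts about equivalences, propositions and sets in [19] that need only function extensionality. The type $\mathbb Z:=\mathbb N+\mathbf 1+\mathbb N$ is a set with decidable equality.

### B. The Circle

The type $S^1$ has a point $\mathsf{base}$, a path $\mathsf{loop}:\mathsf{base}=\mathsf{base}$, and an induction rule whose computation rules are paths. Equivalently [13, §21], for every type family $P$, the map $s\mapsto(s(\mathsf{base}),\mathsf{apd}_s(\mathsf{loop}))$ is an equivalence
$$\prod_{z:S^1}P(z)\;\simeq\sum_{b:P(\mathsf{base})}\mathsf{transport}^P(\mathsf{loop},b)=b.\tag{1}$$

Put $R:=\Omega S^1$. This type need not be a set. An algebraic law for $R$ therefore means only that we have a family of paths. No coherence between laws is claimed or used.

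### C. Logical Principles

*Propositional extensionality* says that logically equivalent propositions in $\mathcal U$ are equal. *Excluded middle* says that $P+\neg P$ for every proposition $P:\mathcal U$. UIP says that every $X:\mathcal U$ is a set. None of these is part of $\mathsf T$.

### D. Binomial Rings

A commutative ring is *binomial* if its additive group is torsion-free and $k!$ divides $a(a-1)\cdots(a-k+1)$ for every element $a$ and every $k$. Examples are the subrings of $\mathbb Q$, the $p$-adic integers, and all commutative $\mathbb Q$-algebras, including the zero ring.

## III. SUMS OF LOOPS

In this section and the next we work in $\mathsf T$ with no further axioms. We cannot form the universal cover, but we still have the path fibration $z\mapsto(\mathsf{base}=z)$, whose total space is contractible.

### A. Periodic Functions

Call $f:R\to Y$ *periodic* if $f(x)=f(x\cdot\mathsf{loop})$ for all $x$, and put
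$$\mathsf{Per}(Y):=\sum_{f:R\to Y}\ \prod_{x:R}f(x)=f(x\cdot\mathsf{loop}).$$

**Lemma 1.** *For every type $Y$, the map $\mathsf{Per}(Y)\to Y$ sending $(f,h)$ to $f(\mathsf{id})$ is an equivalence. In particular, periodic functions are constant.*

*Proof.* Let $P(z):=((\mathsf{base}=z)\to Y)$. For $\alpha:z=z'$, path induction and function extensionality give
$$(\mathsf{transport}^P(\alpha,f)=f')\;\simeq\;\prod_x f(x)=f'(x\cdot\alpha).$$
Hence (1) gives $\prod_zP(z)\simeq\mathsf{Per}(Y)$. The composite with the map in the statement is $s\mapsto s(\mathsf{base})(\mathsf{id})$, which is an equivalence by path induction. This proves the first claim.

An element $(f,h)$ has the same image in $Y$ as the constant function at $f(\mathsf{id})$ equipped with identity paths. The two are therefore equal. ∎

### B. Summation

The lemma also constrains the witness $h$. Applying it to a constant function with a nontrivial witness lets us solve difference equations.

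**Lemma 2.** *Let $(Y,y)$ be pointed and let $g:R\to\Omega Y$. There is a function $G:R\to\Omega Y$ with $G(\mathsf{id})=\mathsf{id}$ and*
$$G(x\cdot\mathsf{loop})=G(x)\cdot g(x)\quad\text{for all }x.\tag{2}$$
*Two solutions of (2) that agree at $\mathsf{id}$ agree everywhere.*

*Proof.* By path induction, a path $(f,h)=(f',h')$ in $\mathsf{Per}(Y)$ yields $G:\prod_xf(x)=f'(x)$ with
$$h(x)\cdot G(x\cdot\mathsf{loop})=G(x)\cdot h'(x).$$
Lemma 1 gives a path from $(\lambda x.y,\ \lambda x.\mathsf{id})$ to $(\lambda x.y,\ g)$, and hence a solution of (2). Multiply it on the left by $G(\mathsf{id})^{-1}$ to normalize it.

If $G$ and $G'$ are solutions, then $G'(x)\cdot G(x)^{-1}$ is periodic, and so constant. ∎

### C. The Ring of Loops

The function $x\mapsto x\cdot\mathsf{loop}\cdot x^{-1}$ is periodic, so $\mathsf{loop}$ commutes with every element of $R$. It follows that $x\mapsto x\cdot y\cdot x^{-1}$ is periodic for each $y$, so $R$ is commutative. From now on we write $R$ additively, with $0:=\mathsf{id}$ and $1:=\mathsf{loop}$.

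For $p:\Omega Y$ and $x:R$, Lemma 2 defines a power $p^x:\Omega Y$ by
$$p^0=\mathsf{id},\qquad p^{x+1}=p^x\cdot p.$$
When $Y=S^1$ we write $xy$ for $y^x$, so that $0y=0$ and $(x+1)y=xy+y$.

**Lemma 3.** *These operations make $R$ a commutative ring, and make every commutative loop space an $R$-module.*

*Proof.* We claim that
$$p^{y+x}=p^y\cdot p^x,\qquad (p^y)^x=p^{xy},\qquad (p\cdot q)^x=p^x\cdot q^x,$$
the last when $\Omega Y$ is commutative. In each case the two sides agree at $x=0$. They also satisfy the same equation (2), with $g$ constant at $p$, $p^y$ and $p\cdot q$ respectively; the second case uses the first. So the claims follow from Lemma 2.

Together with $p^1=p$, these are the module laws. For $Y=S^1$ they give associativity, both distributive laws, and $1y=y$. Next, $x1=x$, since both sides vanish at $0$ and increase by $1$ when $x$ does. Finally, $y0=0$ and $y(x+1)=yx+y$, so $yx=xy$. ∎

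The map $\iota$ is now the canonical ring homomorphism $\mathbb Z\to R$. The next observation is well known; compare [19, Lemma 6.4.1].

**Lemma 4.** *The following are logically equivalent: $1=0$ in $R$; UIP; $R$ is contractible.*

*Proof.* If $1=0$, then every loop in every type satisfies $p=p^1=p^0=\mathsf{id}$, so every type is a set. If $S^1$ is a set then $R$ is contractible, and in that case $1=0$. ∎

## IV. BINOMIAL COEFFICIENTS OF LOOPS

### A. Polynomial Functions

For $f:R\to R$, put $\Delta f(x):=f(x+1)-f(x)$. Say that $f$ has *degree* $<d$ if $\Delta^df$ vanishes everywhere, and that $f$ is *polynomial* if we have such a $d:\mathbb N$. Constant functions and the identity are polynomial.

**Lemma 5.** *Polynomial functions are closed under sums, negatives, products, shifts $f(x+c)$, and dilations $f(nx)$ for $n:\mathbb N$. Two polynomial functions that agree at every $\iota(m)$ agree everywhere.*

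*Proof.* Sums, negatives and shifts commute with $\Delta$, so they preserve degree bounds. For products and dilations we have
$$\Delta(fg)(x)=\Delta f(x)\,g(x+1)+f(x)\,\Delta g(x),$$
$$f(n(x+1))-f(nx)=\sum_{0\le i<n}(\Delta f)(nx+i).$$
Suppose $f$ and $g$ have degrees $<d$ and $<e$. Induction on $d+e$ shows that $fg$ has degree $<d+e$, and induction on $d$ shows that $f(nx)$ has degree $<d$.

For the last claim, suppose $f$ has degree $<d$ and vanishes at every $\iota(m)$. We show that $f$ vanishes, by induction on $d$. The case $d=0$ is the definition. Otherwise $\Delta f$ vanishes by the inductive hypothesis. Then $f$ is periodic, so it is constant at $f(0)=0$. ∎

Use Lemma 2 repeatedly to define functions $b_k:R\to R$ by
$$b_0(x)=1,\qquad b_{k+1}(0)=0,\qquad \Delta b_{k+1}=b_k.$$
Each $b_k$ is polynomial. Pascal's rule gives $b_k(\iota m)=\iota\binom mk$ for all integers $m$, by induction on $k$ and then on $m$ in both directions. In particular, $b_k(-1)=(-1)^k$.

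The following identities hold for ordinary binomial coefficients of integers. By Lemma 5, they hold for all $x:R$:
$$k!\,b_k(x)=x(x-1)\cdots(x-k+1),\tag{3}$$
$$b_n(nx)=x\,b_{n-1}(nx-1)\qquad(n\ge1).\tag{4}$$

### B. Torsion

**Proposition 6.** *If $n\ge1$ and $nx=0$, then $x=0$. Consequently, if $\iota(m)=\iota(m')$ for integers $m\ne m'$, then UIP holds.*

*Proof.* Substituting $nx=0$ in (4) gives
$$0=b_n(0)=x\,b_{n-1}(-1)=(-1)^{n-1}x.$$
For the consequence, take $x=1$ and $n=|m-m'|$, and apply Lemma 4. ∎

### C. Higher Loops

**Proposition 7.** *For $k\ge2$ and $n\ge1$, the $n$th power map on $\Omega^kS^1$ is an equivalence.*

*Proof.* We differentiate (4). Let $G$ be a loop space, and let $f:G\to G$ have a path $q:f(\mathsf{id})=\mathsf{id}$. Define a homomorphism $Df:\Omega G\to\Omega G$ by
$$Df(\alpha):=q^{-1}\cdot\mathsf{ap}_f(\alpha)\cdot q.$$
The loop space $\Omega G$ is commutative by the Eckmann–Hilton argument, so $Df$ does not depend on $q$. The operation $D$ respects homotopy, identities and composition, and sends the constant function to the trivial homomorphism.

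For a function $H$ of two variables and a path $\alpha:a=a'$, path induction gives
$$\mathsf{ap}_{\lambda x.H(x,x)}(\alpha)=\mathsf{ap}_{H(-,a)}(\alpha)\cdot\mathsf{ap}_{H(a',-)}(\alpha).\tag{5}$$
Taking $H(x,y)=f(x)\cdot g(y)$ shows that $D$ preserves pointwise products. So, writing $\mu_m$ for the $m$th power map on any loop space, we have $D\mu_m=\mu_m$ for every integer $m$.

Now take $G=R$ and $H(x,y)=x\,b_{n-1}(ny-1)$. Then $H(x,0)=\varepsilon x$ with $\varepsilon=(-1)^{n-1}$, and $H(0,y)=0$. Equations (4) and (5) give
$$Db_n\circ\mu_n=\mu_\varepsilon\qquad\text{on }\Omega^2S^1.$$
The homomorphism $Db_n$ commutes with $\mu_n$, and $\mu_\varepsilon$ is an equivalence. Thus $\mu_n$ has a left and a right inverse, which proves the case $k=2$. Applying $D$ repeatedly gives the other cases. ∎

### D. Summary

Apply these results to closed terms in any model of $\mathsf T$. By Lemma 3, $\pi_1$ is a commutative ring and each $\pi_n$ is a module over it. By (3) and Proposition 6, the ring is binomial. By Proposition 7, $\pi_n$ is a $\mathbb Q$-vector space for $n\ge2$. This proves the "only if" direction of Theorem B.

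## V. THE FUNDAMENTAL GROUP OF THE CIRCLE

We now prove Theorem A. The proof follows the encode–decode pattern of [11], except that our codes form a family of propositions over $R$.

### A. Loop Induction

By *loop induction* we mean the following principle. If $P:R\to\mathcal U$ is a family of propositions such that $P(0)$ holds and $P(x)\leftrightarrow P(x+1)$ for all $x$, then $P(x)$ holds for all $x$.

**Lemma 8.** *Propositional extensionality and excluded middle each imply loop induction.*

*Proof.* Under propositional extensionality, $P$ itself is periodic. Under excluded middle, its characteristic function $R\to\mathbf 2$ is periodic. In both cases Lemma 1 applies. ∎

In the next three subsections we assume only loop induction.

### B. Encoding

Suppose that UIP fails. Then $\iota$ is injective, by Proposition 6 and decidability of equality in $\mathbb Z$. Define
$$\mathsf{Code}(x):=\sum_{n:\mathbb Z}\neg\neg(x=\iota n).$$
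If $m$ and $n$ are the first components of two codes for $x$, then $\neg\neg(\iota m=\iota n)$, so $m=n$. Hence $\mathsf{Code}(x)$ is a proposition.

We have $\mathsf{Code}(0)$, and shifting $n$ gives $\mathsf{Code}(x)\leftrightarrow\mathsf{Code}(x+1)$. By loop induction, every $x$ has a code. Let $\mathsf{encode}(x):\mathbb Z$ be its first component. Uniqueness of codes gives
$$\mathsf{encode}(\iota n)=n,\qquad \mathsf{encode}(x+1)=\mathsf{encode}(x)+1.$$

### C. Decoding after Encoding

The function $x\mapsto x-\iota(\mathsf{encode}(x))$ is periodic and vanishes at $0$. By Lemma 1, $\iota(\mathsf{encode}(x))=x$ for all $x$. So the homomorphism $\iota$ is an isomorphism.

Conversely, if $\iota$ is an isomorphism then $1\ne0$ in $R$, so UIP fails.

### D. The General Case

Constructively, we cannot split into cases on UIP, so the first sentence of Theorem A needs its own argument. Let $K$ be the proposition that $R$ is contractible, which is logically equivalent to UIP. We replace double negation by the proposition $J(X):=((X\to K)\to K)$, and put
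$$E(x):=\sum_{r:R}\ \prod_{n:\mathbb Z}\big(J(x=\iota n)\to r=\iota n\big).$$

First, $E(0)$ is contractible. The factor at $n=0$ is equivalent to $r=0$, because $J(0=0)$ is a true proposition. For $n\ne0$, Proposition 6 shows that $J(0=\iota n)$ implies $K$, and $K$ makes $r=\iota n$ contractible. Those factors are therefore contractible, and $E(0)\simeq\sum_r(r=0)$.

Second, replacing $r$ by $r+1$ and $n$ by $n+1$ gives an equivalence $E(x)\simeq E(x+1)$. By loop induction, every $E(x)$ is contractible.

Let $r(x)$ be the first component of the center of $E(x)$. Then $r(0)=0$ and $r(x+1)=r(x)+1$, so $r(x)=x$ by Lemma 2. The second component, at $n=0$, now gives
$$J(x=0)\to(x=0).$$
Thus $J(x-y=0)$ is a reflexive, proposition-valued relation that implies $x=y$. A type with such a relation is a set [19, Theorem 7.2.2], so $R$ is a set.

That $\mathsf{loop}$ *generates* $R$ means that a family of propositions $P:R\to\mathcal U$ holding at every $\iota(n)$ holds everywhere. This follows from loop induction for $x\mapsto\prod_nP(x+\iota n)$. Finally, Proposition 6 and Lemma 4 show that $\iota m=\iota n$ exactly when $m=n$ or UIP holds. This completes the proof of Theorem A. ∎

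If $\iota$ is an isomorphism, then loop induction follows from integer induction. So we also have an exact criterion.

**Corollary 9.** *In $\mathsf T$, the map $\iota$ is an isomorphism if and only if UIP fails and loop induction holds.*

### E. Bouquets

Let $I:\mathcal U$ have decidable equality. A *bouquet* on $I$ is a pointed type $W:\mathcal U$ with loops $\ell_i$ for $i:I$, satisfying (1) with one path for each $i$. Let $F(I)$ be the group of reduced words in generators $a_i$. It has decidable equality.

**Corollary 10.** *In $\mathsf T$, assume that UIP fails, and assume propositional extensionality or excluded middle. For any bouquet $W$ on $I$, the homomorphism $\theta:F(I)\to\Omega W$ with $\theta(a_i)=\ell_i$ is an isomorphism.*

*Proof.* Lemmas 1, 2 and 8 hold for $\Omega W$, with one condition for each $\ell_i$ and the same proofs. Summation therefore defines a function $c_u:\Omega W\to R$ for each list $u$ of indices. For the empty list it is constant at $1$, and otherwise
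$$c_{uj}(\mathsf{id})=0,\qquad c_{uj}(x\cdot\ell_i)=c_{uj}(x)+\delta_{ij}\,c_u(x).$$

We compare these functions with the Magnus expansion [12], which sends $a_i$ to $1+X_i$ in the ring of noncommutative integer power series. Let $m_u(w)$ be the coefficient of the monomial $X_u$ in the expansion of $w$. These coefficients satisfy the same recursion, so $c_u(\theta w)=\iota(m_u(w))$ by induction on $u$ and then on $w$.

Write a nontrivial word as $w=a_{i_1}^{e_1}\cdots a_{i_k}^{e_k}$, with nonzero exponents and with consecutive indices distinct. Let $u=i_1\cdots i_k$. To produce $X_u$, each of the $k$ factors must contribute its linear term, so $m_u(w)=e_1\cdots e_k\ne0$. If $\theta w=\mathsf{id}$, then $\iota(m_u(w))=0$, contradicting Proposition 6. Hence $\theta$ is injective.

As in Section V-B, the types $\sum_w\neg\neg(x=\theta w)$ are propositions, and loop induction inhabits them all. We obtain $\mathsf{encode}:\Omega W\to F(I)$ with $\mathsf{encode}(\theta w)=w$ and $\mathsf{encode}(x\cdot\ell_i)=\mathsf{encode}(x)\,a_i$. Then $x\cdot\theta(\mathsf{encode}(x))^{-1}$ is periodic for every $\ell_i$, so it is constant at $\mathsf{id}$. ∎

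## VI. THE POSSIBLE HOMOTOPY GROUPS OF THE CIRCLE

We now work in classical set theory with arbitrarily large inaccessible cardinals. A *model* is a category with families carrying the structure of $\mathsf T$.

We use Shulman's theorem [17] that every Grothendieck $\infty$-topos is presented by a model of type theory with $\Pi$, $\Sigma$, identity types, coproducts, $\mathbf 0$, $\mathbf 1$, $\mathbb N$, function extensionality, W-types and a circle. This model has a strict univalent universe, closed under $\Pi$, $\Sigma$, identity types and coproducts, for every sufficiently large inaccessible. We call it the *ambient* model. Its closed terms, up to paths, are the components of spaces of global sections. It has inductive families, since these reduce to W-types [15].

### A. Null Types as a Model

Fix a closed pointed type $F$ in the ambient model. A type $Y$ is *null* if evaluation at the base point is an equivalence $(F\to Y)\to Y$, or equivalently if the inclusion of constant functions is one [14].

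**Lemma 11.** *Suppose $\mathbb N$ is null. Let $C$ be a closed null type, and let $\varphi:S^1\to C$ be a map such that*
$$\prod_{z:C}P(z)\to\prod_{s:S^1}P(\varphi s)\tag{6}$$
*is an equivalence for every family $P$ of null types. Then the null types form a model of $\mathsf T$ with circle $C$. Its type formers other than the circle and the universe are the ambient ones.*

*Proof.* Keep the ambient contexts and terms, and take as types the ambient types equipped with a proof of nullity.

Call $y:Y$ *rigid* if the type of pointed maps $F\to(Y,y)$ is contractible. Then $Y$ is null exactly when all its points are rigid. Expanding the types of pointed maps gives two rules.

1. If $y:Y$ and $z:Z(y)$ are rigid, then so is $(y,z):\sum_yZ(y)$.
2. If every value of $f:\prod_xZ(x)$ is rigid, then so is $f$.

The type $\mathbf 2$ is null, being a retract of $\mathbb N$. A coproduct is a sum over $\mathbf 2$, so rule 1 shows that coproduct injections preserve rigidity. Propositions are null because $F$ is pointed. Identity types of a null type $Y$ are null, by the action on paths of $Y\simeq(F\to Y)$. So we have the basic type formers and function extensionality. Composing (6) with the ambient equivalence (1) gives (1) for $C$.

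It remains to build a null universe. Choose an ambient universe containing $F$ and $C$, and let $U_F$ be the type of its elements equipped with a proof of nullity. Define an inductive family $\mathsf{Name}(X)$, indexed by $X:U_F$, with these constructors:

- names for $\mathbf 0$, $\mathbf 1$, $\mathbb N$ and $C$;
- names for $\prod_xY(x)$ and $\sum_xY(x)$, from a name for $X$ and a family of names for the $Y(x)$;
- a name for $X+Y$, from names for $X$ and $Y$;
- a name for $x=x'$, from a name for $X$ and points $x,x':X$.

Put $V:=\sum_X\mathsf{Name}(X)$, and let $\mathsf{El}$ be the first projection. The constructors make $V$ closed under the type formers, and $\mathsf{El}$ preserves them definitionally. Sorting names by their outermost constructor gives
$$V\simeq\mathbf 4+\mathbf 2\times\Big(\sum_{a:V}(\mathsf{El}\,a\to V)\Big)+V^2+\sum_{a:V}(\mathsf{El}\,a)^2.\tag{7}$$

Every point of $V$ is rigid, by induction on its name. For a $\Pi$- or $\Sigma$-name with components $(a,b)$, the point $a$ and all values of $b$ are rigid by the inductive hypothesis. Rules 2 and 1 make $(a,b)$ rigid, and it remains rigid in the coproduct (7). The other cases follow from rule 1 and the nullity of $\mathbf 1$ and of $\mathsf{El}\,a$. Thus $V$ is null. ∎

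### B. The Hypotheses Are Weaker than Univalence

**Proposition 12.** *There is a model of $\mathsf T$ in which propositional extensionality and excluded middle hold, UIP fails, and every loop $p$ with $p\cdot p=\mathsf{id}$ is trivial.*

*Proof.* Work in spaces, where excluded middle holds [8], and take $F=\mathbb{RP}^2$. The pointed maps $F\to Y$ form the type $\sum_{p:\Omega Y}(p\cdot p=\mathsf{id})$. Hence null types satisfy the last assertion, and $\mathbb N$ and $S^1$ are null. Lemma 11 applies with $C=S^1$ and $\varphi$ the identity.

To obtain propositional extensionality, modify $\mathsf{Name}$. Add a constructor that names each proposition, and give every other constructor the premise that the type it names is not a proposition. Excluded middle defines the type formers on $V$, with the case distinction made only in the name. The coproduct (7) gains a summand equivalent to $\mathbf 2$, and its other summands are cut down by propositions. So the same induction shows that $V$ is null. Logically equivalent propositions now lie in the new summand, where they are equal. ∎

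No universe containing $\mathbf 2$ in this model can be univalent, since negation would give a loop of order two.

The model also shows that Theorem A is special to dimension one. For any pointed null type $Y$, squaring on $\Omega Y$ has contractible fiber over $\mathsf{id}$. Squaring on $\Omega^nY$ is therefore an equivalence for all $n\ge2$, so no type of the model has $n$th homotopy group $\mathbb Z$.

### C. Realizing a Binomial Ring

We now prove the "if" direction of Theorem B. Let $\Lambda$ be a binomial ring and let $M_2,M_3,\dots$ be modules over $\Lambda\otimes\mathbb Q$.

*The coefficients.* By the Dold–Kan correspondence, there is a simplicial $\Lambda\otimes\mathbb Q$-module $L$ with $\pi_0L=0$ and $\pi_kL=M_{k+1}$ for $k\ge1$. Let $A:=\Lambda\oplus L$ be the simplicial ring in which $L$ has square zero. Each $A_k$ is torsion-free. For $f(t)=\binom tj$ we have
$$f(a+l)=f(a)+f'(a)\,l\in A_k,$$
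so each $A_k$ is binomial.

*The topos.* Let $O(n)_k$ be the $A_k$-span of the products $\binom{t_1}{j_1}\cdots\binom{t_n}{j_n}$ in $(A_k\otimes\mathbb Q)[t_1,\dots,t_n]$. These products form a basis. Moreover, $O(n)_k$ consists exactly of the polynomials that map $A_k^n$ into $A_k$. One inclusion holds because $A_k$ is binomial. The other holds because the coefficients of a polynomial in this basis are its iterated differences at $0$.

Consequently $O(n)$ is a simplicial ring, and these rings are closed under substitution. Substitution defines a simplicial category with objects $n\in\mathbb N$ and $\mathrm{Hom}(n,m)=O(n)^m$. Its terminal object is $0$, and its products are given by addition.

Our ambient topos consists of the presheaves of spaces on this category. The presheaf $O$ is represented by $1$. Hence every presheaf $Y$ satisfies $Y^O(n)\simeq Y(n+1)$, and its space of global sections is $Y(0)$.

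*The circle.* Let $C:=BO$, where $B$ is the bar construction on simplicial abelian groups, applied objectwise. Then $C$ is pointed and connected, and $\Omega C\simeq O$, with composition of loops corresponding to addition. Let $\varphi:S^1\to C$ pick out the loop $1$, and let $F$ be its fiber over the base point.

The condition on (6) holds. Indeed, its target is equivalent to $\prod_z(\mathsf{fib}_\varphi(z)\to P(z))$, and every fiber of $\varphi$ is merely equivalent to $F$ because $C$ is connected.

*Nullity.* The first step in the proof of Lemma 1 gives
$$(F\to Y)\;\simeq\sum_{f:O\to Y}\ \prod_{x:O}f(x)=f(x+1).\tag{8}$$
So $Y^F(n)$ is the homotopy equalizer of two self-maps of $Y(n+1)$: the identity, and the map induced by $t\mapsto t+1$ in the last variable. Evaluation at the base point of $F$ substitutes $t=0$.

For $Y=\mathbb N$, a constant presheaf of sets, both self-maps are the identity. So $\mathbb N$ is null.

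For $Y=C$, the formula $\Delta\binom t{j+1}=\binom tj$ shows that
$$0\to O(n)\to O(n+1)\xrightarrow{\ \Delta\ }O(n+1)\to0\tag{9}$$
is exact. The homotopy equalizer is the homotopy fiber of $B\Delta$. The functor $B$ is exact, and a surjection of simplicial abelian groups is a Kan fibration, so this fiber is $BO(n)$. Substituting $t=0$ is the identity on it. Hence $C$ is null.

*The homotopy groups.* Lemma 11 now gives a model of $\mathsf T$ in which
$$\pi_n\cong\pi_n(BO(0))\cong\pi_{n-1}(A).$$
This is $\Lambda$ for $n=1$ and $M_n$ for $n\ge2$.

To compare the multiplicative structures, let $x*p$ denote the action of $x:O$ on $p:\Omega^{n-1}O\simeq\Omega^nC$ induced by multiplication in $O$. Distributivity gives $0*p=\mathsf{id}$ and $(x+1)*p=(x*p)\cdot p$. By Lemma 2, $x*p=p^x$. So the isomorphisms respect the ring and module structures, and Theorem B is proved. ∎

If $\Lambda\ne0$, then $0$ and $1$ lie in different components of every $O(n)$, so this model satisfies $\neg\mathrm{UIP}$. Taking $\Lambda=M_2=M_3=\cdots=\mathbb Q$ shows that the logical assumption in Theorem A cannot be dropped.

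**Corollary 13.** *The theory $\mathsf T+\neg\mathrm{UIP}$ does not prove that $\Omega S^1\cong\mathbb Z$. For no $n$ does it prove that $S^1$ is an $n$-type.*

### D. The $p$-adic Circle

Theorem B concerns closed terms. A variation identifies the loop space itself with another definable group.

**Proposition 14.** *For each prime $p$, it is consistent with $\mathsf T$ that $\Omega S^1\cong\lim_k\mathbb Z/p^k$.*

*Proof.* Take sheaves of spaces on second countable Stone spaces, with finite clopen partitions as covers. These are the presheaves that send finite disjoint unions to products. Let $O(S)$ be the ring of continuous maps $S\to\mathbb Z_p$. This sheaf is representable and interprets $\lim_k\mathbb Z/p^k$, and the objectwise $BO$ is a sheaf.

Define $C$, $\varphi$ and $F$ as before. Then (8) holds, with $Y^O(S)\simeq Y(S\times\mathbb Z_p)$. A continuous map from $S\times\mathbb Z_p$ to $\mathbb N$ or to $\mathbb Z_p$ that is invariant under $t\mapsto t+1$ is independent of $t$, because $\mathbb Z$ is dense. So $\mathbb N$ is null, and the kernel of $\Delta$ on $O(S\times\mathbb Z_p)$ is $O(S)$.

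By Mahler's theorem, every element of $O(S\times\mathbb Z_p)$ has the form $\sum_ja_j\binom tj$, where $a_j\in O(S)$ and $a_j\to0$ uniformly. It is therefore the difference of $\sum_ja_j\binom t{j+1}$. Thus the analogue of (9) is exact, $C$ is null, and Lemma 11 applies. ∎

## VII. CONCLUSION

In the proof of Licata and Shulman, the universal cover shows both that the powers of $\mathsf{loop}$ are distinct and that there are no other loops. We have found the exact assumption behind each part. The powers are distinct as soon as UIP fails, because circle induction supplies binomial coefficients. Given that, $\iota$ is an isomorphism precisely when loop induction holds, and this follows from either propositional extensionality or excluded middle.

With neither principle, Theorem B shows that the ring and module properties found in Sections III and IV are the only restrictions on the homotopy groups of the circle. We have assumed function extensionality throughout, as [11] does, and we do not know what remains true without it.
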